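\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\Large\bf A short proof of logarithmic stability for an anisotropic inclusion from local Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Foschiatti and Sincich proved that an inclusion in an anisotropic Schr\"odinger type equation depends on the local Cauchy data with a logarithmic modulus of continuity, with no spectral assumption. We give a short proof of their theorem by energy estimates and the interior three-spheres inequality. The proof needs neither Green functions nor unique continuation across the boundary of the inclusion.
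\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain containing an unknown inclusion $D$, and consider the equation
\begin{equation}\label{main}
\dv(\sigma\nabla u)+qu=0\quad\text{in }\Omega,
\end{equation}
with
\begin{equation}\label{coeff}
\sigma=\big(a_b+(a_D-a_b)\chi_D\big)A,\qquad q=q_b+(q_D-q_b)\chi_D.
\end{equation}
Here $A$ is a matrix-valued function and $a_b,a_D,q_b,q_D$ are scalar functions. One wants to recover $D$ from the Cauchy data, on a portion $\Sigma$ of $\p\Omega$, of the solutions that vanish on the rest of the boundary. Zero is allowed to be a Dirichlet eigenvalue.

For the conductivity equation, uniqueness is due to Isakov \cite{Is} and logarithmic stability to Alessandrini and Di Cristo \cite{ADC}. The logarithmic rate is optimal \cite{DCR}. Foschiatti and Sincich \cite{FS} obtained the same rate for \eqref{main}--\eqref{coeff}. They construct Green functions with a complex Robin condition and bound them by means of unique continuation across $\p D$ \cite{CW}. They then compare these functions and their gradients with the fundamental solution of a two-phase medium. The poles are placed with the help of two geometric results, taken from \cite{ADC} and \cite{ADMR}. The same geometric results and a similar comparison underlie the recent extension to elastic waves \cite{FMRS}.

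We give a shorter proof of the main theorem of \cite{FS}; their variant with a misfit functional is not considered. As in \cite{ADC}, we play an upper bound, propagated along a chain of balls, against a lower bound near the interface. The quantity that we estimate is a singular value of the difference of two solution operators. There are three steps.

\begin{enumerate}[i)]
\item We follow a path that avoids $D_2$ and ends in $\overline{D_1}$, and stop when its distance from $D_1$ has dropped to half of its distance from $D_2$ and the outer boundary. This yields a point $y$ that is close to $D_1$, far from $D_2$, and reachable by a short chain of balls. The argument is in the spirit of \cite{AS,ADMR} and replaces both geometric results.

\item We solve the equation only on a subspace of finite codimension, where the energy is coercive. The resulting operators give true solutions for sources that satisfy finitely many linear conditions. Each time smallness is propagated, these conditions merely shift the index of a singular value. Resonances therefore need no separate treatment.

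\item We obtain the lower bound by inserting a multipole centred at $y$ into an energy identity. A dimension count gives a multipole that satisfies all the linear conditions. We never have to describe how a solution behaves at an interface.
\end{enumerate}

Several ingredients are borrowed. The use of the aperture between spaces of Cauchy data, and inequality \eqref{aless}, come from \cite{ADGS}. The energy identity goes back to Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ik1}, and Ikehata combined it with singular solutions in \cite{Ik2}. Singular solutions of high order were used by Alessandrini \cite{Al}. The idea of recovering monotonicity by discarding finitely many dimensions is due to Harrach, Pohjola and Salo \cite{HPS}, who applied it to uniqueness and shape detection at non-resonant frequencies. Apart from textbook facts, the only result that we use without proof is the three-spheres inequality \eqref{three}.

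Section \ref{sec2} contains the assumptions and the statement. In Section \ref{sec3} we prove the metric lemmas and deduce the theorem from an upper and a lower bound. These bounds are proved in Section \ref{sec4}.

\section{Main Result}\label{sec2}

\subsection{Notation and definitions}

We write $x=(x',x_n)\in\R^{n-1}\times\R$. The open ball with centre $x$ and radius $r$ is $B_r(x)$, and we put $B_r=B_r(0)$ and $Q_r=\{|x'|<r,\ |x_n|<r\}$. The Hausdorff distance is denoted by $d_H$. For an open set $U$ we put
\[
\delta_U(x)=\dist(x,\R^n\setminus U).
\]

\begin{definition}
The boundary of $U$ is of Lipschitz class with constants $r_0,L$ if each of its points is the origin of a Cartesian frame in which
\[
U\cap Q_{r_0}=\{x\in Q_{r_0}:x_n>\varphi(x')\},\qquad \varphi(0)=0,\quad|\nabla\varphi|\leq L.
\]
It is of class $C^2$ with constants $r_0,L$ if in addition $\varphi\in C^2$, $\nabla\varphi(0)=0$ and $\sum_{i=0}^2r_0^i\|\nabla^i\varphi\|_{L^\infty}\leq Lr_0$.
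\end{definition}

\begin{definition}\label{flat}
An open portion $\Sigma$ of $\p\Omega$ is flat of size $r_0$ if, in some Cartesian frame,
\[
\Sigma\cap Q_{r_0/3}=Q_{r_0/3}\cap\{x_n=0\},\qquad\Omega\cap Q_{r_0/3}=Q_{r_0/3}\cap\{x_n>0\}.
\]
\end{definition}

For a bounded operator $M$ between Hilbert spaces and an integer $k\geq0$, let
\begin{equation}\label{sk}
s_k(M)=\inf_{\codim Y\leq k}\big\|M|_Y\big\|=\inf_{\rank R\leq k}\|M-R\|,
\end{equation}
where $Y$ runs over closed subspaces and $R$ over bounded operators. The two infima agree: given $R$, take $Y=\ker R$; given $Y$, let $R=0$ on $Y$ and $R=M$ on $Y^\perp$. The second formula shows that $s_k(M^*)=s_k(M)$. For compact $M$ these numbers are the singular values.

\subsection{A priori information}\label{apriori}

\begin{enumerate}[i)]
\item \textit{Domain.} $\Omega\subset\R^n$, $n\geq3$, is a bounded domain with $|\Omega|\leq Nr_0^n$, and its boundary is of Lipschitz class with constants $r_0,L$.
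\item \textit{Portion of the boundary.} $\Sigma\subset\p\Omega$ is flat of size $r_0$.
\item \textit{Inclusion.} $D\subset\subset\Omega$ is a domain whose boundary is of class $C^2$ with constants $r_0,L$. Moreover, $\dist(\p D,\p\Omega)\geq\delta_0>0$ and $\Omega\setminus\overline D$ is connected.
\item \textit{Parameters.} The functions in \eqref{coeff} are real, $A$ is symmetric, and $a_b,a_D,A$ are Lipschitz continuous on $\overline\Omega$. The $C^{0,1}$ norms of $A$ and $a_b$ are at most $\bar A$, and in $\Omega$
\[
\bar\gamma^{-1}\leq a_b,a_D\leq\bar\gamma,\qquad|a_D-a_b|\geq\eta_0>0,\qquad\bar\lambda^{-1}I\leq\sigma\leq\bar\lambda I,\qquad|q|\leq\bar\gamma.
\]
\end{enumerate}
The numbers $n,N,r_0,L,\bar A,\bar\gamma,\bar\lambda,\delta_0,\eta_0$ are the \textit{a priori data}. The letters $C,c$ stand for positive constants that depend only on them and may change from line to line.

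\begin{remark}
These are the assumptions of \cite{FS}. We have spelled out three conventions that are used there implicitly: $q$ is real, the flat portion has size $r_0$, and the a priori data control the Lipschitz constant of $a_b$.
\end{remark}

\subsection{Local Cauchy data and the main result}

Let $H^{1/2}_{00}(\Sigma)$ be the closure in $H^{1/2}(\p\Omega)$ of the functions supported in $\Sigma$. Its dual is isometric to the quotient space denoted by $H^{-1/2}(\p\Omega)|_\Sigma$ in \cite{FS}. We write $\langle\cdot,\cdot\rangle$ for the bilinear duality pairing and put
\[
\mathcal H=H^{1/2}_{00}(\Sigma)\times H^{1/2}_{00}(\Sigma)^*,\qquad\|(f,g)\|^2=\|f\|^2+\|g\|^2.
\]

\begin{definition}
The space $\CC_D\subset\mathcal H$ of local Cauchy data consists of the pairs $(f,g)$ for which there is a weak solution $u\in H^1(\Omega)$ of \eqref{main} such that $u|_{\p\Omega}=f$ and
\begin{equation}\label{conormal}
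\langle g,v|_{\p\Omega}\rangle=\int_\Omega(\sigma\nabla u\cdot\nabla v-quv)
\end{equation}
for all $v\in H^1(\Omega)$ with trace in $H^{1/2}_{00}(\Sigma)$.
\end{definition}

By the trace theorem,
\begin{equation}\label{trace}
\|(f,g)\|\leq C\|u\|_{H^1(\Omega)}.
\end{equation}
The Cauchy data may be taken real or complex. All the functions constructed below are real.

Consider two inclusions $D_1,D_2$ in the same background $a_b,q_b,A$. The functions $a_{D_i},q_{D_i}$ may depend on $i$. We denote the corresponding coefficients by $\sigma_i,q_i$ and the Cauchy data by $\CC_i$. Their \textit{aperture} is
\[
d(\CC_1,\CC_2)=\max_{\{i,j\}=\{1,2\}}\ \sup_{X\in\CC_i\setminus\{0\}}\frac{\dist(X,\CC_j)}{\|X\|}.
\]

\begin{theorem}[Foschiatti and Sincich \cite{FS}]\label{theorem}
Suppose that $\Omega$, $\Sigma$ and $D_i,\sigma_i,q_i$, $i=1,2$, satisfy the assumptions of Subsection \ref{apriori}. If $d(\CC_1,\CC_2)<\epsilon<1$, then
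\[
d_H(\p D_1,\p D_2)\leq C|\ln\epsilon|^{-\eta},
\]
where $C,\eta>0$ depend only on the a priori data.
\end{theorem}

\section{Proof of Theorem \ref{theorem}}\label{sec3}

We write $d=d_H(\p D_1,\p D_2)$, which we may assume to be positive, and put
\[
r_1=\tfrac14\min\{r_0,\delta_0,1\},\qquad\kappa=(1+L^2)^{-1/2}.
\]

\subsection{Metric Lemmas}

Let $U$ be $D_i$ or $\Omega\setminus\overline{D_i}$, and let $P\in\p U$. Inside $B_{4r_1}(P)$, the set $U$ is given in a local frame by $\Phi>0$, where $\Phi=\pm(x_n-\varphi(x'))$. The function $\Phi$ is $\kappa^{-1}$-Lipschitz and grows at unit rate in the direction $e=\pm e_n$. Hence $\kappa\Phi\leq\delta_U\leq\Phi$ in $\overline U\cap B_{2r_1}(P)$, and so
\begin{equation}\label{cone}
\delta_U(x+se)\geq\kappa\big(\delta_U(x)+s\big)\qquad\text{for }x\in\overline U\cap B_{r_1}(P),\ 0\leq s\leq r_1.
\end{equation}

The first lemma is a familiar property of Lipschitz domains. The integral in it is the quasihyperbolic length of \cite{GP}. We include the proof to keep track of the constants.

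\begin{lemma}\label{path}
We have $\diam\Omega\leq C$. Moreover, let $U=\Omega\setminus\overline{D_i}$ and $0<t\leq\frac12$. Any two points $x,z$ with $\delta_U(x),\delta_U(z)\geq t$ are joined by a polygonal path $\gamma$ such that
\[
\delta_U\geq ct\ \text{ on }\gamma,\qquad\int_\gamma\frac{ds}{\delta_U}\leq C|\ln t|.
\]
\end{lemma}

\begin{proof}
Put $r=\kappa r_1/16$ and suppose first that $|x-z|\leq4r$. If $\delta_U(x)\geq r_1/2$, take the segment $[x,z]$. Otherwise $x,z\in B_{r_1}(P)$ for some $P\in\p U$, and we take the path with vertices $x$, $x+r_1e$, $z+r_1e$, $z$. By \eqref{cone}, $\delta_U\geq\kappa r_1/2$ on the middle segment. On the other two segments, $\delta_U\geq\kappa(t+s)$ at distance $s$ from $x$ or $z$. Both estimates follow.

For the general case, choose a maximal family of points $p_l$ in $\{\delta_U\geq\kappa r\}$ with mutual distances at least $r$. The balls $B_{\kappa r/2}(p_l)$ are disjoint subsets of $\Omega$, so there are at most $C$ of them. By \eqref{cone}, every point of $U$ is within distance $r$ of $\{\delta_U\geq\kappa r\}$, so the balls $B_{2r}(p_l)$ cover $U$. Since $U$ is connected, any two of its points can be linked through the $p_l$ by at most $C$ steps of length at most $4r$. We apply the first case to each step, with $\min\{t,\kappa r\}$ in place of $t$. We also obtain $\diam\Omega=\diam\p\Omega\leq\diam U\leq C$.
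\end{proof}

In the frame of Definition \ref{flat}, put
\[
\Omega_0=\Omega\cup B_{r_1},\qquad\G=\Omega_0\setminus(\overline{D_1}\cup\overline{D_2}),\qquad x_0=-\tfrac{r_1}{2}e_n.
\]
The set $\G$ need not be connected. We write
\[
\delta_i=\delta_{\Omega_0\setminus\overline{D_i}}\quad(i=1,2),\qquad\delta=\delta_\G=\min\{\delta_1,\delta_2\},\qquad E_x=B_{\delta(x)/4}(x)\quad(x\in\G).
\]
Note that $\delta_1(x_0)=\delta_2(x_0)=r_1/2$ and that $E_{x_0}$ does not meet $\overline\Omega$.

\begin{lemma}\label{metric}
After exchanging the two inclusions if necessary, there is $\rho$ with $cd\leq\rho\leq r_1$ such that, for every $h\in(0,\rho/4]$, some $y\in\G$ has the following properties:
\begin{enumerate}[(a)]
\item $E_y=B_h(y)$ and $B_\rho(y)\subset\Omega_0\setminus\overline{D_2}$;
\item $D_1$ contains a ball $B_{\kappa h}(p)$ with $3h\leq|p-y|\leq5h$;
\item there are points $x_1,\dots,x_J=y$ in $\G$, with $J\leq C|\ln h|$, such that $|x_{k+1}-x_k|\leq\delta(x_k)/4$ for $0\leq k<J$.
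\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\min\{d/2,r_1\}$. Then $s\geq cd$, because $d\leq\diam\Omega\leq C$. Choose $\{i,j\}=\{1,2\}$ and $P_*\in\p D_i$ with $\dist(P_*,\p D_j)=d$. The ball $B_d(P_*)$ is either disjoint from $\overline{D_j}$ or contained in $D_j$. In the first case let $x_*=P_*$. In the second let $x_*=P_*+se$, with $e$ as in \eqref{cone} for $U=\Omega\setminus\overline{D_i}$. In either case we can label the inclusions so that
\[
x_*\in\overline{D_1},\qquad\delta_{\Omega\setminus\overline{D_2}}(x_*)\geq\kappa s.
\]
Join $x_0$ to $-x_0$ by a segment, and join $-x_0$ to $x_*$ by Lemma \ref{path}, with $U=\Omega\setminus\overline{D_2}$ and $t=\kappa s/2$. For $\rho=cs$ with $c$ small, the resulting path $\gamma$ satisfies
\[
\delta_2\geq2\rho\ \text{ on }\gamma,\qquad\int_\gamma\frac{ds}{\delta_2}\leq C|\ln\rho|.
\]

The function $\delta_1-\delta_2/2$ is positive at $x_0$ and negative at $x_*$. Let $z$ be its first zero on $\gamma$, and put $R=\delta_1(z)\geq\rho$. Let $P$ be a point nearest to $z$ in the complement of $\Omega_0\setminus\overline{D_1}$. Since $\delta_2(z)=2R$, we have $P\in\Omega_0$, and therefore $P\in\p D_1$. On the segment $[z,P]$,
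\[
\delta_1(x)=|x-P|\leq R\leq\delta_2(x).
\]
Let $y$ be the point of this segment with $|y-P|=4h$. Then (a) holds. Property (b) holds with $p=P+he$, where $e$ is given by \eqref{cone} for $U=D_1$.

Now follow $\gamma$ from $x_0$ to $z$, and then the segment from $z$ to $y$. Since $\delta\geq\delta_2/2$ on the first part, the integral of $1/\delta$ along this path is at most
\[
C|\ln\rho|+\ln\frac{R}{4h}\leq C|\ln h|.
\]
Cut the path at points $x_k$ into $J\leq C|\ln h|$ arcs, each contributing at most $\ln\frac54$. As $\delta$ is $1$-Lipschitz, an arc of length $\ell$ that starts at $x_k$ contributes at least $\ln(1+\ell/\delta(x_k))$. Hence $\ell\leq\delta(x_k)/4$, which proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{theorem}}

The theorem is symmetric in the two inclusions, so we adopt the labelling of Lemma \ref{metric}. Let $\sigma_0=a_bA$ and $q_0=q_1$ in $\Omega$. For $j=0,1,2$, extend the coefficients to $\Omega_0\setminus\Omega$ by
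\[
\sigma_j(x',x_n)=(a_bA)(x',-x_n),\qquad q_j=0.
\]
Then $\lambda^{-1}I\leq\sigma_j\leq\lambda I$ with $\lambda=\bar\gamma^2\bar\lambda$, and $\sigma_0$ is $C$-Lipschitz on every ball contained in $\Omega_0$. For $i=1,2$ we have $\sigma_i=\sigma_0$ outside $D_i$, and $q_1=q_2$ in $\G$. Since the continuous function $a_{D_1}-a_b$ cannot change sign,
\begin{equation}\label{jump}
\text{either}\quad\sigma_1-\sigma_0\geq cI\ \text{ in }D_1,\qquad\text{or}\quad\sigma_0-\sigma_1\geq cI\ \text{ in }D_1.
\end{equation}
Let $(\cdot,\cdot)$ be the scalar product of $L^2(\Omega_0)$, and put
\[
\E_j(u,v)=\int_{\Omega_0}(\sigma_j\nabla u\cdot\nabla v-q_juv).
\]
In Lemma \ref{operators} we show that these three forms are coercive on a closed subspace $V\subset H^1_0(\Omega_0)$ of codimension at most $K$, where $K$ depends only on the a priori data. For $F\in L^2(\Omega_0)$ we define $T_jF\in V$ by
\begin{equation}\label{Tj}
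\E_j(T_jF,v)=(F,v)\qquad\text{for all }v\in V.
\end{equation}
Let $T=T_1-T_2$. For $x,z\in\G$ we consider the operator
\[
T_{x,z}:L^2(E_z)\to L^2(E_x),\qquad F\mapsto(TF)|_{E_x},
\]
where $F$ is extended by zero. In the next two statements, $\rho$, $h$ and $y$ are as in Lemma \ref{metric}.

\begin{proposition}\label{upper}
There is $\mu>0$, depending only on the a priori data, such that $d(\CC_1,\CC_2)<\epsilon<1$ implies
\[
s_{8K}(T_{y,y})\leq C\epsilon^{h^\mu}.
\]
\end{proposition}

\begin{proposition}\label{lower}
There is $\theta\in(0,\frac1{12}]$, depending only on the a priori data, such that for $h=\theta\rho$
\[
s_{8K}(T_{y,y})\geq ch^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem}]
Take $h=\theta\rho\geq cd$. The two propositions give $ch^2\leq C\epsilon^{h^\mu}$, so that
\[
h^\mu|\ln\epsilon|\leq\ln\frac{C}{h^2}\leq\frac Ch.
\]
Therefore $d\leq Ch\leq C|\ln\epsilon|^{-1/(\mu+1)}$.
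\end{proof}

\section{Proofs of technical propositions}\label{sec4}

\subsection{The construction of the solution operators}

\begin{lemma}\label{operators}
There are an integer $K$, depending only on the a priori data, and a closed subspace $V\subset H^1_0(\Omega_0)$ with $\codim V\leq K$, such that
\begin{equation}\label{coercive}
\E_j(v,v)\geq c\|v\|^2_{H^1(\Omega_0)}\qquad\text{for }v\in V,\ j=0,1,2.
\end{equation}
The operators $T_j$ are self-adjoint on $L^2(\Omega_0)$ and satisfy
\begin{equation}\label{bounded}
\|T_jF\|_{H^1(\Omega_0)}\leq C\|F\|_{L^2(\Omega_0)}.
\end{equation}
Moreover, there is a closed subspace $Z\subset L^2(\Omega_0)$ with $\codim Z\leq2K$ such that
\begin{equation}\label{true}
\dv(\sigma_i\nabla T_iF)+q_iT_iF=-F\quad\text{in }\Omega_0,\qquad\text{for }F\in Z,\ i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\diam\Omega_0\leq C$, we can cover $\Omega_0$ by a number $K$, determined by the a priori data, of cubes of a grid with side $\ell=(2\lambda\bar\gamma)^{-1/2}$. Let $V$ consist of those $v\in H^1_0(\Omega_0)$ whose extension by zero has mean zero on each of these cubes. The Poincar\'e inequality on each cube gives $\|v\|_{L^2}\leq\ell\|\nabla v\|_{L^2}$ for $v\in V$. Thus $\E_j(v,v)\geq(2\lambda)^{-1}\|\nabla v\|_{L^2}^2$, and \eqref{coercive} follows.

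The Lax--Milgram theorem now gives $T_j$ and \eqref{bounded}. The expression $(F,T_jF')=\E_j(T_jF,T_jF')$ is symmetric in $F$ and $F'$, so $T_j$ is self-adjoint.

Finally, the equation in \eqref{true} says that $\E_i(T_iF,v)=(F,v)$ for all $v\in H^1_0(\Omega_0)$. By \eqref{Tj}, it suffices to require this for $v$ in a basis of a complement of $V$. This imposes at most $K$ continuous linear conditions on $F$ for each $i$.
\end{proof}

In particular $T_{x,z}^*=T_{z,x}$, and therefore
\begin{equation}\label{symmetry}
s_k(T_{x,z})=s_k(T_{z,x}).
\end{equation}

\subsection{Upper bound for the operator $T$}

We use the three-spheres inequality in the following form \cite[Theorem 1.10]{ARRV}. Let $u\in H^1(B_4)$ solve $\dv(\sigma\nabla u)+qu=0$, where $\sigma$ is real, symmetric, uniformly elliptic and Lipschitz continuous, and $q$ is bounded. Then
\begin{equation}\label{three}
\|u\|_{L^2(B_3)}\leq C_0\|u\|_{L^2(B_1)}^\tau\|u\|_{L^2(B_4)}^{1-\tau}.
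\end{equation}
Here $C_0\geq1$ and $\tau\in(0,1)$ depend only on $n$, on the ellipticity constant, and on bounds for $\|\nabla\sigma\|_{L^\infty}$ and $\|q\|_{L^\infty}$.

\begin{proof}[Proof of Proposition \ref{upper}]
\textit{First step (sources outside $\Omega$).} Let $F_1,F_2\in Z\cap L^2(E_{x_0})$ and $u_i=T_iF_i$. By \eqref{true}, $u_i$ solves \eqref{main} with coefficients $\sigma_i,q_i$. Its trace on $\p\Omega$ lies in $H^{1/2}_{00}(\Sigma)$, because $u_i$ is a limit of functions in $C_c^\infty(\Omega_0)$ and $\Omega_0\cap\p\Omega\subset\Sigma$. Let $X_i=(f_i,g_i)\in\CC_i$ be its Cauchy data. The two sets of coefficients agree outside $\Omega$, so \eqref{Tj} and \eqref{conormal} give
\[
(TF_1,F_2)=(u_1,F_2)-(F_1,u_2)=\E_2(u_2,u_1)-\E_1(u_1,u_2)=\langle g_2,f_1\rangle-\langle g_1,f_2\rangle.
\]
As a function of $X_1\in\mathcal H$, the last expression is a linear functional of norm at most $\|X_2\|$. It vanishes on $\CC_2$, by the symmetry of the integral in \eqref{conormal}. Hence
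\begin{equation}\label{aless}
|(TF_1,F_2)|\leq\dist(X_1,\CC_2)\|X_2\|\leq\epsilon\|X_1\|\|X_2\|.
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(E_{x_0})$ onto $Z\cap L^2(E_{x_0})$. By \eqref{aless}, \eqref{trace} and \eqref{bounded}, $\|\Pi T_{x_0,x_0}\Pi\|\leq C\epsilon$. Since $I-\Pi$ has rank at most $2K$, the operator $T_{x_0,x_0}-\Pi T_{x_0,x_0}\Pi$ has rank at most $4K$. Thus
\begin{equation}\label{start}
s_{4K}(T_{x_0,x_0})\leq C\epsilon.
\end{equation}

\textit{Second step (propagation of smallness).} Let $F\in Z$ with $\|F\|_{L^2}\leq1$, and put $u=TF$. Subtracting the two equations \eqref{true}, we find that
\[
\dv(\sigma_0\nabla u)+q_0u=0\ \text{ in }\G,\qquad\|u\|_{L^2(\G)}\leq C.
\]
The points of Lemma \ref{metric}(c) satisfy $E_{x_{k+1}}\subset B_{3\delta(x_k)/4}(x_k)$. We rescale $B_{\delta(x_k)}(x_k)\subset\G$ to $B_4$. The bounds on the coefficients remain uniform, since $\delta\leq C$. Then \eqref{three} gives
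\[
\|u\|_{L^2(E_{x_{k+1}})}\leq C\|u\|_{L^2(E_{x_k})}^\tau.
\]
Iterating, and using $\sum_k\tau^k<\infty$, we obtain
\begin{equation}\label{propagation}
\|TF\|_{L^2(E_y)}\leq C\|TF\|_{L^2(E_{x_0})}^\alpha,\qquad\alpha=\tau^J,
\end{equation}
with $C$ independent of $J$.

Let $z\in\G$. If $Y$ has codimension at most $k$ in $L^2(E_z)$, then $Y\cap Z$ has codimension at most $k+2K$ there. We apply \eqref{propagation} on $Y\cap Z$ and take the infimum over $Y$ to get
\[
s_{k+2K}(T_{y,z})\leq C\,s_k(T_{x_0,z})^\alpha.
\]
We use this with $z=y$ and then with $z=x_0$. By \eqref{symmetry} and \eqref{start},
\[
s_{8K}(T_{y,y})\leq C\,s_{6K}(T_{x_0,y})^\alpha=C\,s_{6K}(T_{y,x_0})^\alpha\leq C\,s_{4K}(T_{x_0,x_0})^{\alpha^2}\leq C\epsilon^{\alpha^2}.
\]
Finally, $J\leq C|\ln h|$ implies $\alpha^2=\tau^{2J}\geq h^\mu$ with $\mu=2C|\ln\tau|$.
\end{proof}

\subsection{Lower bound for the operator $T$}

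\begin{proof}[Proof of Proposition \ref{lower}]
Let $h=\theta\rho$ with $\theta\leq\frac1{12}$. The number $\theta$ will be chosen at the end, and the constants below do not depend on it. Let $Y\subset L^2(E_y)$ be a closed subspace of codimension at most $8K$. It suffices to find $F\in Y$ such that
\begin{equation}\label{goal}
\|F\|_{L^2}\leq Ch^{-1},\qquad|(F,TF)|\geq c,
\end{equation}
because then $\|T_{y,y}|_Y\|\geq|(F,TF)|/\|F\|_{L^2}^2\geq ch^2$.

\textit{First step (choice of the source).} Let $S=\sigma_0(y)$ and $\Gamma(\xi)=(S^{-1}\xi\cdot\xi)^{(2-n)/2}$, so that $\dv(S\nabla\Gamma)=0$ for $\xi\neq0$. Fix $\psi\in C_c^\infty(B_1)$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_{1/2}$. For a unit vector $t\in\R^{9K+1}$, put
\[
W=(1-\psi)\sum_{l=1}^{9K+1}t_l\,\p_1^l\Gamma.
\]
The function $\dv(S\nabla W)$ is supported in $B_1$ and bounded by $C$. By homogeneity,
\begin{equation}\label{decay}
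|W(\xi)|+(1+|\xi|)|\nabla W(\xi)|\leq C(1+|\xi|)^{1-n},
\end{equation}
and the right-hand side is square integrable since $n\geq3$. We also have
\begin{equation}\label{nontrivial}
\|\nabla W\|_{L^2(B_\kappa(\xi_0))}\geq c\qquad\text{whenever }3\leq|\xi_0|\leq5.
\end{equation}
Indeed, the left-hand side is continuous in $(S,t,\xi_0)$ on the compact set given by $\lambda^{-1}I\leq S\leq\lambda I$, $|t|=1$ and $3\leq|\xi_0|\leq5$. If it vanished, the analytic function $\sum_lt_l\p_1^l\Gamma$ would be constant on $\R^n\setminus\{0\}$. On the positive $\xi_1$-axis, $\p_1^l\Gamma$ is a nonzero multiple of $\xi_1^{2-n-l}$, so this would force $t=0$.

Now define
\[
w(x)=h^{1-n/2}\,W\Big(\frac{x-y}{h}\Big),\qquad F=-\dv(S\nabla w),\qquad\zeta(x)=\psi\Big(\frac{x-y}{\rho}\Big).
\]
By Lemma \ref{metric}(a), $F\in L^2(E_y)$ and $\zeta w\in C_c^\infty(\Omega_0)$. The requirements
\[
F\in Y,\qquad\zeta w\in V
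\]
amount to at most $9K$ homogeneous linear equations for $t\in\R^{9K+1}$. We fix a unit vector $t$ that satisfies them. Scaling and \eqref{decay} give
\begin{equation}\label{scaling}
\|F\|_{L^2}\leq Ch^{-1},\qquad\|\nabla w\|_{L^2}\leq C,\qquad\|w\|_{L^2}+\big\||x-y|\nabla w\big\|_{L^2}\leq Ch.
\end{equation}
The ball $B_{\kappa h}(p)\subset D_1$ of Lemma \ref{metric}(b) lies in $B_{6h}(y)$, where $\zeta=1$. Hence \eqref{nontrivial} gives
\begin{equation}\label{mass}
\|\nabla(\zeta w)\|_{L^2(D_1)}\geq c.
\end{equation}

\textit{Second step (the two media with no interface near $y$).} Put $u_j=T_jF$ for $j=0,1,2$. If $j$ is $0$ or $2$, then $\sigma_j=\sigma_0$ in $B_\rho(y)$. Since $\rho\leq1$, it follows that
\[
|S-\zeta\sigma_j|\leq C\frac{|x-y|}{\rho},\qquad|\nabla\zeta|\leq\frac C\rho\qquad\text{in }\Omega_0.
\]
For $v\in V$ we have $(F,v)=\int_{\Omega_0}S\nabla w\cdot\nabla v$, and therefore
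\[
\E_j(u_j-\zeta w,v)=\int_{\Omega_0}\Big(\big[(S-\zeta\sigma_j)\nabla w-w\,\sigma_j\nabla\zeta\big]\cdot\nabla v+q_j\zeta wv\Big).
\]
By \eqref{scaling}, the right-hand side is at most $C(h/\rho)\|v\|_{H^1}$. Taking $v=u_j-\zeta w\in V$ and using \eqref{coercive}, we obtain
\[
\|u_j-\zeta w\|_{H^1(\Omega_0)}\leq C\theta,\qquad j=0,2.
\]
Together with \eqref{scaling} and \eqref{mass}, this shows that
\begin{equation}\label{close}
|(F,u_0-u_2)|=\Big|\int_{\Omega_0}S\nabla w\cdot\nabla(u_0-u_2)\Big|\leq C\theta,\qquad\|\nabla u_0\|_{L^2(D_1)}\geq c-C\theta.
\end{equation}

\textit{Third step (the energy identity).} By \eqref{jump}, we can write $\{0,1\}=\{j,k\}$ with $\sigma_j-\sigma_k\geq cI$ in $D_1$. Put $v=u_k-u_j\in V$. From \eqref{Tj},
\[
\E_k(v,v)=(F,u_k)-2(F,u_j)+\E_k(u_j,u_j),\qquad\E_j(u_j,u_j)=(F,u_j).
\]
Since $q_0=q_1$, these two relations give
\[
(F,v)=\E_k(v,v)+\int_{D_1}(\sigma_j-\sigma_k)\nabla u_j\cdot\nabla u_j\geq c\int_{D_1}\big(|\nabla v|^2+|\nabla u_j|^2\big).
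\]
The function $u_0$ is either $u_j$ or $u_j+v$. In both cases,
\[
|(F,u_1-u_0)|\geq c\|\nabla u_0\|_{L^2(D_1)}^2.
\]
We combine this with \eqref{close} and choose $\theta$ small, depending only on the a priori data. Then
\[
|(F,TF)|\geq|(F,u_1-u_0)|-|(F,u_0-u_2)|\geq c,
\]
which proves \eqref{goal}.
\end{proof}

\begin{remark}
The regularity of $\p D_i$ was used only through \eqref{cone}. The structure of $\sigma_i$ inside $D_i$ was used only through ellipticity and \eqref{jump}. Theorem \ref{theorem} therefore remains true for inclusions of Lipschitz class. Inside $D_i$, the coefficient $\sigma_i$ may be any measurable symmetric matrix that satisfies the ellipticity bounds and $\pm(\sigma_i-a_bA)\geq\eta_0I$, with one sign for each inclusion.
\end{remark}

\end{document}
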